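\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\nega}{\operatorname{neg}}
\newcommand{\std}{\operatorname{st}}

\title[Maximal chains in the Bruhat order]{Maximal chains in the Bruhat order:
asymptotic enumeration via dyadic rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bruhat order, maximal chain, sorting network, spectral radius, dyadic net, Coxeter group}

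\begin{document}

\begin{abstract}
We show that the Bruhat order of the symmetric group $\Sym_n$ has
$(\Theta(n\log n))^{\binom n2}$ maximal chains. More generally, an irreducible finite
Coxeter group of rank $r\ge2$ with $N$ reflections has $(\Theta(r\log r))^N$ of them.
For $\Sym_n$ this exceeds the count for the weak order by a logarithmic factor per step.
The factor reflects the geometry of a typical chain, whose transpositions are spread over
order $\log n$ different scales. We also prove that the spectral radius of the Hasse
diagram of $\Sym_n$ is asymptotic to a constant multiple of $n\log n$.

The upper bounds come from a Schur test adapted to the dyadic rectangles of the plane.
The lower bounds come from a periodic motion of the van der Corput point set through
large Boolean intervals.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Overview}

Let $\Sym_n$ be the group of permutations of $[n]=\{0,1,\ldots,n-1\}$, and let $\inv(w)$
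count the inversions of $w$. In the (strong) \emph{Bruhat order}, $v$ covers $u$, written
$u\lessdot v$, when
$$v=u\circ(i\;j)\;\;\text{for some}\; i<j \quad\text{and}\quad \inv(v)=\inv(u)+1.$$
A \emph{maximal chain} is a sequence of covers leading from the identity to the decreasing
permutation. It has $N=\binom n2$ steps. This article concerns the number $M_n$ of maximal
chains.

Two relatives of $M_n$ are known exactly. If only the transpositions with $j=i+1$ are
allowed, one gets the maximal chains of the weak order, also called sorting networks.
Stanley \cite{Stanley} proved that their number is
\begin{equation} \label{eqn:stanley}
\frac{N!}{1^{n-1}3^{n-2}\cdots(2n-3)^1}=\Big(\Big(\frac{\sqrt e}{4}+o(1)\Big)\,n\Big)^N,
\end{equation}
and the shape of a typical one is now well understood; see \cite{AHRV, D}. If instead every
cover is allowed but carries the weight $j-i$, then the total weight of the maximal chains is
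\begin{equation} \label{eqn:chevalley}
N!=\Big(\Big(\frac1{2e}+o(1)\Big)\,n^2\Big)^N.
\end{equation}
This identity computes the degree of the flag variety and goes back to Chevalley. It has been
generalized by Stembridge \cite{Stem}, Postnikov--Stanley \cite{PS} and Gaetz--Gao \cite{GG}.

No such formula is known without the weights. The numbers \eqref{eqn:stanley} and
\eqref{eqn:chevalley} place $M_n^{1/N}$ between the orders $n$ and $n^2$, and we are not aware
of a published estimate that narrows this range. Counting covers does not decide the matter.
Adin and Roichman \cite{AR} showed that a permutation covers $n\log n+O(n)$ others on average
and $\lfloor n^2/4\rfloor$ at most. However, there are vastly more chains than permutations,
so a typical chain need not visit typical permutations.

We prove that $M_n^{1/N}$ has order $n\log n$. The lower bound uses a recent discovery of
Ellenberg, Libedinsky, Plaza, Simental and Williamson \cite{ELPSW}: when $n$ is a power of two,
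$\Sym_n$ contains a Boolean interval of rank $\frac n2\log_2n$. (Klein \cite{Klein} has since
shown that this rank is optimal.) Such an interval offers order $n\log n$ choices per step,
but it accounts for a vanishing fraction of the $N$ steps. Our task is to sustain that rate
along almost the whole chain, and to show that no higher rate can be sustained.

\subsection{The number of maximal chains}

Throughout, $\log$ is the natural logarithm.

\begin{thm}[Maximal chains] \label{thm:main}
For all sufficiently large $n$,
$$\Big(\frac1{70}\,n\log_2n\Big)^{N}\le M_n\le\big(3n\lceil\log_2n\rceil\big)^{N}.$$
In particular, $\log M_n=N\,(\log n+\log\log n+O(1))$.
\end{thm}

The constants have not been optimized, and we do not prove that $M_n^{1/N}/(n\log n)$
converges. The same order of growth holds in every type.

\begin{thm}[Finite Coxeter groups] \label{thm:coxeter}
There are absolute constants $c,C>0$ with the following property. If $W$ is an irreducible
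finite Coxeter group of rank $r\ge2$ with $N_W$ reflections, then the number $M(W)$ of maximal
chains in its Bruhat order satisfies
$$(c\,r\log r)^{N_W}\le M(W)\le(C\,r\log r)^{N_W}.$$
\end{thm}

The logarithm is visible in a typical chain. A cover $u\lessdot u\circ(i\;j)$ in $\Sym_n$ has
\emph{width} $j-i$, \emph{height} $u(j)-u(i)$ and \emph{scale}
$\lfloor\log_2(\mathrm{width}/\mathrm{height})\rfloor$. With $h=\lceil\log_2n\rceil$, the scale
takes at most $2h$ values.

\begin{cor}[Scales of a random chain] \label{cor:scales}
Choose a maximal chain of $\Sym_n$ uniformly at random, and let $\pi_t$ be the proportion of its
steps having scale $t$. For all large $n$, the following hold with probability at least $1-e^{-N}$.
\begin{enumerate}
\item The entropy $-\sum_t\pi_t\log\pi_t$ is at least $\log h-10$. Thus it is within a constant
of the largest possible value $\log(2h)$.
\item At most $8N/\log h$ of the steps have width one.
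\end{enumerate}
\end{cor}

\subsection{The spectral radius of the Hasse diagram}

Our upper bounds follow from an estimate that does not refer to chains. Let $U$ be the matrix
indexed by $\Sym_n$ with $U(u,v)=1$ if $u\lessdot v$, and $U(u,v)=0$ otherwise. Let $\lambda_n$
be the largest eigenvalue of $U+U^{T}$, the adjacency matrix of the Hasse diagram. We write
$\|\cdot\|$ for the operator norm on $\ell^2$.

\begin{thm}[Spectral radius] \label{thm:spectral}
For every $n\ge2$ we have $\|U\|\le3n\lceil\log_2n\rceil$. Moreover, the limit
$$\kappa=\lim_{n\to\infty}\frac{\lambda_n}{n\log n}$$
exists, and $2\le\kappa\le6/\log2$.
\end{thm}

So the spectral radius has the order of the average degree, although the maximal degree is
quadratic in $n$. An interval $[u,v]$ of length $\ell$ has $U^\ell(u,v)\le\|U\|^\ell$ maximal
chains. Hence Theorem \ref{thm:spectral} contains the upper bound of Theorem \ref{thm:main}
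and extends it to all Bruhat intervals.

\subsection{From dyadic rectangles to maximal chains}

In the graph of a permutation, a cover takes two opposite corners of an empty rectangle and
replaces them by the other two. To bound $\|U\|$ we group these rectangles by the smallest
dyadic box containing them. Inside one box, a rectangle that shares its points with many others
receives a small weight. A monotonicity argument shows that each point is charged by only
$O(\log n)$ of the roughly $\log^2n$ dyadic boxes around it. This is done in
Section \ref{sec:upper}.

Section \ref{sec:nets} treats a doubly periodic version of the van der Corput set. Translating
it by a third of its period, horizontally or vertically, amounts to performing many covers in
an arbitrary order. After a suitable closed tour of such translations the set is back in place,
and its height function has risen by the same amount $E$ everywhere. A large finite piece of
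this motion gives a block that can be reused.

In Section \ref{sec:chains} we line up many such blocks along the diagonal and run them in
parallel. Exchanging the $E$ first and $E$ last of the remaining points then resets all the
blocks at once. Because the rise is uniform, the resets take up a negligible part of the chain.
This proves Theorem \ref{thm:main}, after which we deduce Theorem \ref{thm:coxeter} and
Corollary \ref{cor:scales}.

\section{Preliminaries} \label{sec:prelim}

We collect here the standard tools that we need, in a form suited to planar point sets.

\subsection{Flips and height functions}

A \emph{configuration} is a finite set $A\subset\Z^2$. The coordinates of a point $a$ are denoted
$x_a,y_a$, and a permutation $w$ is identified with its graph $\{(i,w(i))\}$. A pair
$e=\{a,b\}\subset A$ with $x_a<x_b$ is \emph{rising} if $y_a<y_b$ and \emph{falling} if
$y_a>y_b$. It is \emph{empty} if the closed axis-parallel rectangle that it spans contains no
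other point of $A$. The \emph{flip} of $e$ replaces it by
$$e'=\{a',b'\},\qquad a'=(x_a,y_b),\quad b'=(x_b,y_a).$$
The resulting configuration is denoted $A^e$. The \emph{height function} of $A$ is
$$H_A(i,j)=\#\{a\in A: x_a<i,\ y_a\ge j\},\qquad (i,j)\in\Z^2.$$
Flipping a rising pair adds $1$ to $H_A$ on $(x_a,x_b]\times(y_a,y_b]$ and changes it nowhere
else. It also lowers $\sum_{q\in A}x_qy_q$ by the area of this rectangle.

We use two classical facts about $u,v\in\Sym_n$; see \cite[Lemma 2.1.4 and Theorem 2.1.5]{BB}.
First, $u\lessdot v$ if and only if $v=u^e$ for an empty rising pair $e$. Second,
\begin{equation} \label{eqn:ehresmann}
u\le v\quad\Longleftrightarrow\quad H_u(i,j)\le H_v(i,j)\;\;\text{for all}\;\;0\le i,j\le n.
\end{equation}
In this range $H_u(i,j)\le\min(i,n-j)$, with equality for the decreasing permutation.

\subsection{Standardization}

Suppose that $A\subset[K]^2$ has exactly $L$ points in every row and every column. Give each
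point two ranks in $[KL]$: the first for the lexicographic order of $(x,y)$ and the second for
the lexicographic order of $(y,x)$. Let $\std(A)\in\Sym_{KL}$ send the first rank of each point
to its second rank.

\begin{lemma} \label{lem:std}
Fix $K$ and $L$. The map $\std$ is injective on such configurations, and it has the following
properties.

I) If $e$ is an empty rising pair of $A$ then $\std(A)\lessdot\std(A^e)$.

II) If $H_{A'}\le H_A+E$ for a constant $E$ then $H_{\std(A')}\le H_{\std(A)}+E$.
\end{lemma}

\begin{proof}
We have $H_{\std(A)}(Li,Lj)=H_A(i,j)$, which gives injectivity.

I) Let $e=\{a,b\}$ with $x_a<x_b$. No other point lies on the sides of its rectangle. Hence $a'$
inherits the first rank of $a$ and the second rank of $b$, the point $b'$ inherits the other two
ranks, and all remaining points keep theirs. A point with both ranks between those of $a$ and $b$
would lie in the closed rectangle of $e$. So $\std(A^e)$ arises from $\std(A)$ by flipping an
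empty rising pair.

II) Put $w=\std(A)$ and $w'=\std(A')$. Both $w'$ and its inverse increase on every block
$[Ls,Ls+L)$. Fix $j$. As $i$ runs through a block, the increment
$H_{w'}(i+1,j)-H_{w'}(i,j)=\mathbf 1_{\{w'(i)\ge j\}}$ is first $0$ and then $1$. The increments
of $H_w$ lie in $\{0,1\}$. So $H_{w'}-H_w$ is first non-increasing and then non-decreasing for
$Ls\le i\le Ls+L$, and it is largest at an endpoint. The same holds in the variable $j$, where
the increments of $H_{w'}$ are first $-1$ and then $0$. Thus $H_{w'}-H_w$ attains its maximum on
$(L\Z)^2$, where it is at most $E$.
\end{proof}

\subsection{Dyadic boxes}

A \emph{dyadic interval} is a set of integers $[2^ls,2^l(s+1))$ with $l,s\ge0$, and a
\emph{dyadic box} is a product of two of them. The \emph{frame} of a rising or falling pair with
non-negative coordinates is the smallest dyadic box $I\times J$ containing it. The \emph{aspect}
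of the pair, and of its frame, is the integer $\log_2(|I|/|J|)$.

A rising pair has its points in the south-west and north-east quarters of its frame, and a
falling pair has them in the other two quarters. A flip does not change the frame. For
$x\in[2^h]$, let $z(x)$ be the number of zeros among the $h$ binary digits of $x$. This is also
the number of dyadic intervals in $[2^h]$ that contain $x$ in their lower half.

\subsection{The Schur test}

\begin{lemma} \label{lem:schur}
Let $V$ be a finite matrix of zeros and ones, and attach a weight $\omega(u,v)>0$ to each non-zero
entry. If $\sum_v\omega(u,v)\le K$ for every $u$ and $\sum_u\omega(u,v)^{-1}\le K$ for every $v$,
then $\|V\|\le K$.
\end{lemma}

\begin{proof}
With sums running over the non-zero entries, the Cauchy--Schwarz inequality gives
$$\Big|\sum F(u)G(v)\Big|^2\le\sum F(u)^2\omega(u,v)\cdot\sum G(v)^2\omega(u,v)^{-1}
\le K^2\|F\|^2\|G\|^2$$
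for all real vectors $F$ and $G$.
\end{proof}

\section{Spectral bounds for the Hasse diagram} \label{sec:upper}

\subsection{Weights on empty rectangles}

Let $A\subset[2^h]^2$ consist of $n$ points, no two in the same row or column. For an empty pair
$e$ of $A$, let $D_A(e)$ be the number of empty pairs of $A$ that have the same frame as $e$ and
share a point with $e$. The pair $e$ itself is counted. Define
\begin{equation} \label{eqn:weight}
\omega_A(e)=\frac{D_{A^e}(e')}{D_A(e)},\qquad\text{so that}\qquad
\omega_{A^e}(e')=\omega_A(e)^{-1}.
\end{equation}
This weight depends only on $e$ and on the points of $A$ in the frame of $e$.

\begin{prop} \label{prop:weights}
Let $\Lambda\subset\Z$. The sum of $\omega_A(e)$ over the empty rising pairs of $A$ with aspect
in $\Lambda$ is at most $n\min\{5|\Lambda|,3h\}$. The same bound holds for falling pairs.
\end{prop}

\begin{proof}
The symmetries of the square $[2^h]^2$ preserve dyadic boxes, so it suffices to treat rising
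pairs. Below, $e=\{a,b\}$ ranges over the empty rising pairs with aspect in $\Lambda$, and $a$ is
the south-west point. The definition of $D_A$ shows that for every point $p$ and every box $B$,
\begin{equation} \label{eqn:unit}
\sum_{e\,\ni\,p,\ \mathrm{frame}(e)=B}\frac1{D_A(e)}\le1.
\end{equation}

We first expand the numerator in \eqref{eqn:weight}. Every pair other than $e'$ counted by
$D_{A^e}(e')$ joins $a'$ or $b'$ to a point $q\in A\setminus e$. Suppose that it is $\{q,b'\}$.
Then $q$ is in the north-west quarter of the frame. It lies outside the rectangle of $e$, and
$a'$ lies outside the rectangle of $\{q,b'\}$. This leaves two cases:
$$\text{(west)}\;\; x_q<x_a,\ y_q<y_b;\qquad\qquad\text{(north)}\;\; x_q>x_a,\ y_q>y_b.$$
Likewise, the pairs $\{q,a'\}$ fall into two cases:
$$\text{(east)}\;\; x_q>x_b,\ y_q>y_a;\qquad\qquad\text{(south)}\;\; x_q<x_b,\ y_q<y_a.$$
Accordingly,
$$\sum_e\omega_A(e)=\Sigma_0+\Sigma_{\rm west}+\Sigma_{\rm east}+\Sigma_{\rm south}+\Sigma_{\rm north}.$$
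Here $\Sigma_0=\sum_e1/D_A(e)$, and each of the other terms is the sum of $1/D_A(e)$ over all
$(e,q)$ of the indicated kind.

\emph{The term $\Sigma_0$.} Fix $a$ and list its partners $b$ from left to right. By emptiness,
$y_b$ decreases along the list. So in the frames $I\times J$ the interval $I$ weakly grows and
$J$ weakly shrinks. It follows that distinct frames in the list have distinct aspects. Also, $I$
takes at most $z(x_a)$ values and $J$ at most $z(y_a)$ values, so there are at most
$z(x_a)+z(y_a)$ distinct frames. By \eqref{eqn:unit},
$$\Sigma_0\le\sum_{a\in A}\min\{|\Lambda|,\ z(x_a)+z(y_a)\}.$$
Fixing $b$ instead gives $\Sigma_0\le\sum_{b\in A}(2h-z(x_b)-z(y_b))$. Averaging the two bounds
that involve $z$, we obtain
\begin{equation} \label{eqn:sigma0}
\Sigma_0\le n\min\{|\Lambda|,h\}.
\end{equation}

\emph{The other terms.} Let $(e,q)$ be of the west kind, with frame $I\times J$. Let $\xi$ be the
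first element of the upper half of $I$. Then $x_q<x_a<\xi\le x_b$, and $y_a$ and $y_q$ lie in
the lower and upper halves of $J$, respectively. We claim that
\begin{equation} \label{eqn:highest}
a\;\text{is the highest point of}\;A\;\text{in the region}\;\{x_q<x<\xi,\ y<y_q\}.
\end{equation}
Indeed, a higher point of that region would differ from $a$ and $b$. It would therefore be a
point of $A^e$ inside the rectangle of $\{q,b'\}$, which is empty.

Now fix $q$. By \eqref{eqn:highest}, the interval $I$ determines $a$. It then determines $J$,
which is the smallest dyadic interval containing $y_a$ and $y_q$. By \eqref{eqn:unit}, each $I$
contributes at most $1$ to $\Sigma_{\rm west}$. There are at most $z(x_q)$ choices of $I$, since
$x_q$ is in its lower half. If $I$ is replaced by a larger choice then $\xi$ increases. By
\eqref{eqn:highest}, $y_a$ then moves weakly closer to $y_q$, so $J$ weakly shrinks. Hence
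distinct choices of $I$ have distinct aspects, and
$$\Sigma_{\rm west}\le\sum_{q\in A}\min\{|\Lambda|,\ z(x_q)\}.$$
The half-turn and the transposition of the square preserve rising pairs, preserve or negate
aspects, and together permute the four kinds transitively. They give the same bound for the east,
south and north terms, with $z(x_q)$ replaced by $h-z(x_q)$, $z(y_q)$ and $h-z(y_q)$,
respectively. The four terms add up to at most $n\min\{4|\Lambda|,2h\}$. Adding
\eqref{eqn:sigma0} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spectral}}

Let $h=\lceil\log_2n\rceil$ and give the cover $u\lessdot u^e$ the weight $\omega_u(e)$. Apply
Proposition \ref{prop:weights} with $\Lambda=\Z$. Its statement for rising pairs bounds the row
sums in Lemma \ref{lem:schur} by $3nh$. By \eqref{eqn:weight}, its statement for falling pairs
does the same for the column sums. Hence $\|U\|\le3nh$ and $\lambda_n\le6nh$.

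For the limit we use a product construction, whose iteration with factors of size two produces
hypercubes as in \cite{ELPSW}. Let $r,s\ge1$. Given $\alpha_i\in\Sym_s$ for $i\in[r]$ and
$\beta_j\in\Sym_r$ for $j\in[s]$, form the element of $\Sym_{rs}$ with graph
$$\big\{\big(si+\alpha_i(j),\ rj+\beta_j(i)\big): i\in[r],\ j\in[s]\big\}.$$
This map is injective. The points with a given $i$ fill $s$ consecutive columns and have the
pattern $\alpha_i^{-1}$. Replacing $\alpha_i$ by a neighbour in the Hasse diagram therefore flips
an empty pair. The same is true for $\beta_j$, with rows in place of columns. So the Hasse diagram
of $\Sym_{rs}$ contains the Cartesian product of $r$ copies of that of $\Sym_s$ and $s$ copies of
that of $\Sym_r$. Consequently,
\begin{equation} \label{eqn:superadd}
\frac{\lambda_{rs}}{rs}\ge\frac{\lambda_r}{r}+\frac{\lambda_s}{s}.
\end{equation}
Also, $\lambda_n$ is non-decreasing, as one sees by appending a fixed point.

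Fix $r\ge2$ and $K\ge1$. For large $n$ choose $j$ with $K\le n/r^j<Kr$, and put
$s=\lfloor n/r^j\rfloor$. By \eqref{eqn:superadd},
$\lambda_n\ge\lambda_{sr^j}\ge(1-1/K)\,nj\lambda_r/r$. Letting $n\to\infty$ and then
$K\to\infty$ gives
$$\liminf_{n\to\infty}\frac{\lambda_n}{n\log n}\ge\frac{\lambda_r}{r\log r}.$$
Thus the limit $\kappa$ exists and equals the supremum of the right hand side over $r$.

Finally, $\lambda_n$ is at least the average degree. In a uniformly random permutation, two
points at horizontal distance $d$ form an empty pair with probability $2/(d+1)$. The average
degree is therefore $2\sum_{d=1}^{n-1}(n-d)/(d+1)=2n\log n+O(n)$, as found in \cite{AR}. Hence
$\kappa\ge2$. \qed

\subsection{Covers of a single scale}

Let $U_t$ be the part of $U$ formed by the covers of scale $t$. Scales can be compared with
aspects by the familiar device of shifting the dyadic grid at random.

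\begin{prop} \label{prop:onescale}
For every $n\ge2$ and $t\in\Z$ we have $\|U_t\|\le60n$.
\end{prop}

\begin{proof}
Let $h=\lceil\log_2n\rceil$. Translate all graphs by one uniformly random vector in $[2^h]^2$.
Let $V$ be the random part of $U$ formed by the covers whose translated pair has aspect in
$\{t-2,\ldots,t+3\}$. Proposition \ref{prop:weights}, applied in $[2^{h+1}]^2$, and
Lemma \ref{lem:schur} give $\|V\|\le30n$.

Consider a cover of scale $t$ and width $\Delta$, and let $I\times J$ be its random frame. We
always have $|I|>\Delta$, and $\mathbb P[|I|>2^l]\le\Delta/2^l$ for every $l$. Taking
$2^l\in[4\Delta,8\Delta)$ shows that $\Delta<|I|<8\Delta$ with probability at least $3/4$. The
same holds for $J$ and the height. So, with probability at least $1/2$, the aspect differs from
$\log_2(\mathrm{width}/\mathrm{height})$ by less than $3$, and then the cover belongs to $V$.
Thus $0\le U_t\le2\,\mathbb E[V]$ entrywise, and $\|U_t\|\le60n$.
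\end{proof}

\section{Periodic motion of dyadic nets} \label{sec:nets}

The goal of this section is Proposition \ref{prop:block}, which supplies the reusable block.
It is phrased in the following terms.

\begin{definition}
A pair of permutations $u\le v$ is a \emph{round of size $q$} if $\inv(v)-\inv(u)=q$ and the
interval $[u,v]$ has at least $q!$ maximal chains.
\end{definition}

\subsection{Nets and their switches}

Let $m=2^k$, and let $\eps_j(x)$ be the coefficient of $2^j$ in the binary expansion of $x$.
A permutation in $\Sym_m$ is a \emph{net} if it has exactly one point in every dyadic box of area
$m$ inside $[m]^2$. These are the $(0,k,2)$-nets in base $2$ of discrepancy theory \cite{Nied},
and the dyadically well-distributed permutations of \cite{ELPSW}. Define the reflected van der
Corput permutation by
$$\rho(x)=\sum_{j=0}^{k-1}\big(1-\eps_j(x)\big)\,2^{k-1-j}.$$
It is an involution of $[m]$. We extend it to an $m$-periodic function on $\Z$.

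For $0\le j<k$, a \emph{switch of level $j$} is a dyadic box in $[m]^2$ of width $2^{j+1}$ and
height $2^{k-j}$. A net has one point in each of the left, right, lower and upper halves of a
switch. So the switch contains exactly two points, and they form an empty pair whose frame is the
switch. We call the switch rising or falling according to this pair. The next lemma is the part of
the main theorem of \cite{ELPSW} that we need. We include its short proof.

\begin{lemma}[\cite{ELPSW}] \label{lem:cube}
Flipping the pair in one switch of a net produces a net, and it does not change whether any other
switch is rising. Flipping all the rising switches, in any order, produces $\rho$.
\end{lemma}

\begin{proof}
Let the switch have level $j$. The flip can be viewed as moving two points horizontally inside the
switch, or as moving them vertically inside it. So it preserves the number of points in each
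dyadic box of width at least $2^{j+1}$, and in each dyadic box of height at least $2^{k-j}$.
This covers all dyadic boxes of area $m$, and all quarters of switches of other levels. The other
switches of level $j$ are disjoint from the given one.

Every point $(x,y)$ of a net lies in one switch of each level $j$. That switch is falling exactly
when $\eps_j(x)\ne\eps_{k-1-j}(y)$. If all switches are falling then $y=\rho(x)$.
\end{proof}

\subsection{Translation by a third of the period}

From now on $k$ is even and $g=(m-1)/3$. This is the odd number with binary expansion
$0101\cdots01$.

\begin{lemma} \label{lem:shift}
The permutation $\tau(x)=\rho(x+g)$ of $[m]$ is a net. Its number $f$ of rising switches satisfies
$$f\ge\frac{mk}3\qquad\text{and}\qquad\sum_{i,j}\big(H_\rho(i,j)-H_\tau(i,j)\big)=\frac{mf}2.$$
\end{lemma}

\begin{proof}
As $x$ runs over $2^j$ consecutive integers, $x+g$ runs over all residues modulo $2^j$. So the
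$j$ leading digits of $\tau(x)$ take each possible value once, and $\tau$ is a net.

Put $\delta_j(x)=\eps_j(x)-\eps_j(x+g)$. The point $(x,\tau(x))$ is in a rising switch of level $j$
exactly when $\delta_j(x)\ne0$. Since $\delta_j(x+2^j)=-\delta_j(x)$, the map $x\mapsto x+2^j$ is
a bijection from $\{x\in[m]:\delta_j(x)=-1\}$ onto $\{x\in[m]:\delta_j(x)=1\}$. The common size
$f_j$ of these sets is the number of rising switches of level $j$, and
$\sum_{x\in[m]}x\,\delta_j(x)=2^jf_j$.

In one period of length $2^{j+1}$, the number of $x$ with $\delta_j(x)=-1$ is the distance from
$g$ to $2^{j+1}\Z$. This distance is $(2^{j+1}+(-1)^j)/3$. Therefore
$$f=\sum_{j=0}^{k-1}f_j=\frac m3\sum_{j=0}^{k-1}\Big(1+\frac{(-1)^j}{2^{j+1}}\Big)\ge\frac{mk}3.$$
By Lemma \ref{lem:cube}, $\rho$ is obtained from $\tau$ by flips. Each flip raises the sum of the
height function by as much as it lowers $\sum_qx_qy_q$. Hence
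$$\sum_{i,j}\big(H_\rho(i,j)-H_\tau(i,j)\big)=\sum_{x\in[m]}x\,\big(\tau(x)-\rho(x)\big)
=\sum_{j=0}^{k-1}2^{k-1-j}\sum_{x\in[m]}x\,\delta_j(x),$$
and the right hand side is $2^{k-1}f=mf/2$.
\end{proof}

\subsection{A block with bounded rise}

\begin{prop} \label{prop:block}
Let $k\ge2$ be even, $m=2^k$, and $f$ as in Lemma \ref{lem:shift}. Set
$$T=2m^2,\qquad E=mf.$$
Let $L>2T$ be an integer and $R=mL^2$. There are permutations $\sigma_0,\ldots,\sigma_T\in\Sym_R$
such that
\begin{enumerate}
\item each pair $\sigma_{r-1}\le\sigma_r$ is a round of size at least $f(L-2T)^2$;
\item $H_{\sigma_T}\le H_{\sigma_0}+E$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the directed graph on $(\Z/m\Z)^2$ with steps $(g,0)$ and $(0,g)$. It is strongly
connected because $g$ is odd, and all its in-degrees and out-degrees equal two. So it has an
Eulerian circuit, which has length $T$. Lift the circuit to a path $0=\zeta_0,\zeta_1,\ldots,\zeta_T$
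in $\Z^2$. Each class modulo $m\Z^2$ is the endpoint of exactly one horizontal step and exactly one
vertical step.

Let $P=\{(x,y)\in\Z^2: y\equiv\rho(x)\bmod m\}$. For $1\le r\le T+1$, define the square
$$S_r=\big[(r-1)m,\ (L-r+1)m\big)^2.$$
For $r\le T$, an \emph{$r$-cell} is a set $\zeta+[m]^2$ with $\zeta\in\zeta_r+m\Z^2$ that is
contained in $S_r$. The $r$-cells are disjoint, they cover $S_{r+1}$, and there are at least
$(L-2T)^2$ of them.

We construct configurations $A_0,\ldots,A_T\subset S_1$ such that $A_r$ agrees with $P+\zeta_r$
on $S_{r+1}$. Start with $A_0=P\cap S_1$, which has $L$ points in each row and column. Suppose that
$A_{r-1}$ is given. On each $r$-cell it agrees with $P+\zeta_{r-1}$. Relative to the corner of the
cell, it is therefore the graph of $\tau$ if step $r$ is horizontal. If step $r$ is vertical it is
the transpose of this graph, because $P$ is symmetric under transposition. In both cases it is a
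net with $f$ rising switches. Let $A_r$ be obtained by flipping all rising switches in all
$r$-cells. By Lemma \ref{lem:cube}, $A_r$ agrees with $P+\zeta_r$ on each $r$-cell, and so on
$S_{r+1}$.

Put $\sigma_r=\std(A_r)$. The switches used between $A_{r-1}$ and $A_r$ can be flipped in any
order. Each time we flip an empty rising pair of the whole configuration, and distinct orders give
distinct sequences of configurations. So (1) follows from the injectivity of $\std$ and part (I)
of Lemma \ref{lem:std}.

The function $\phi=H_\rho-H_\tau$ is non-negative on $\{0,\ldots,m\}^2$ and vanishes on the
boundary of this square. Extend it periodically to $\Z^2$, and let $\phi^*(i,j)=\phi(j,i)$.
If step $r$ is horizontal, then $H_{A_r}-H_{A_{r-1}}$ equals $\phi(\,\cdot-\zeta_r)$ on the
$r$-cells and vanishes elsewhere. For a vertical step the same holds with $\phi^*$. By the Eulerian
property and Lemma \ref{lem:shift}, at every $\eta\in\Z^2$,
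$$H_{A_T}(\eta)-H_{A_0}(\eta)\le\sum_{\zeta\in(\Z/m\Z)^2}\big(\phi(\eta-\zeta)+\phi^*(\eta-\zeta)\big)=mf.$$
Now (2) follows from part (II) of Lemma \ref{lem:std}.
\end{proof}

\begin{rem}
When $L$ is much larger than $T$, the rounds have total size about $TfL^2=2ER$. This is exactly
the number of inversions created when $E$ low points and $E$ high points pass a block of $R$
points. The match is the reason that almost no steps are lost in the next section.
\end{rem}

\section{Maximal chains} \label{sec:chains}

\subsection{Resetting the blocks}

Keep the notation of Proposition \ref{prop:block}. For $0\le2p\le n$, cut the interval $[p,n-p)$
at the multiples of $R$ into intervals $[s,s')$, called \emph{$p$-pieces}. A piece is \emph{full}
if it has length $R$. At most two pieces are not full. For $0\le r\le T$ define $w_{p,r}\in\Sym_n$
as follows.
\begin{itemize}
\item Outside $[p,n-p)$ it is the map $i\mapsto n-1-i$.
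\item It maps each full piece to itself with the pattern $\sigma_r$.
\item It maps each remaining piece to itself in decreasing order.
\end{itemize}

\begin{lemma} \label{lem:reset}
If $2(p+E)\le n$ then $w_{p,T}\le w_{p+E,0}$.
\end{lemma}

\begin{proof}
The height function $H$ of $w_{p,r}$ is given by three cases.
\begin{enumerate}
\item[(a)] If $i$ or $j$ lies outside the open interval $(p,n-p)$, then $H(i,j)=\min(i,n-j)$.
\item[(b)] If $i,j\in(p,n-p)$ and a multiple of $R$ lies weakly between them, then
$H(i,j)=p+\max(i-j,0)$.
\item[(c)] Otherwise $i,j\in(s,s')$ for a $p$-piece $[s,s')$, and $H(i,j)=p+H_\gamma(i-s,j-s)$,
where $\gamma$ is the pattern on that piece.
\end{enumerate}

Put $u=w_{p,T}$ and $v=w_{p+E,0}$. We check \eqref{eqn:ehresmann} according to the case of $(i,j)$
for $v$. In case (a), $H_v(i,j)$ has the largest possible value. In case (b),
$H_v(i,j)=H_u(i,j)+E$. In case (c), let $[s,s')$ be the relevant $(p+E)$-piece. If it is full then
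it is also a $p$-piece, and the inequality is part (2) of Proposition \ref{prop:block}. If it is
not full, then the $p$-piece containing it lies inside $[s-E,s'+E)$. Hence
$$H_u(i,j)\le p+\min(i-s+E,\ s'+E-j)=p+E+\min(i-s,\ s'-j).$$
The right hand side equals $H_v(i,j)$, since $v$ is decreasing on $[s,s')$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}} \label{sec:count}

The upper bound follows from Theorem \ref{thm:spectral}. For the lower bound let $n$ be large, and
let $k$ be the largest even integer with $k^62^{5k}\le n$. Apply Proposition \ref{prop:block} with
$L=k^2m^2$. Then
$$k=\Big(\frac15-o(1)\Big)\log_2n\qquad\text{and}\qquad R=k^4m^5\le\frac n{k^2}.$$
Put $\theta=f(L-2T)^2/R=(f/m)(1-4/k^2)^2$. We have
\begin{equation} \label{eqn:theta}
\theta\ge(1-o(1))\,\frac k3\qquad\text{and}\qquad\frac{T\theta}{2E}=\Big(1-\frac4{k^2}\Big)^2.
\end{equation}

Let $p$ run over the multiples of $E$ in $[0,n/2]$. By Lemma \ref{lem:reset},
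\begin{equation} \label{eqn:skeleton}
w_{0,0}\le\cdots\le w_{0,T}\le w_{E,0}\le\cdots\le w_{E,T}\le w_{2E,0}\le\cdots.
\end{equation}
We count only the maximal chains through all these permutations. A cover in the pattern of one
piece is a cover in $\Sym_n$, and chains in different pieces can be shuffled freely. So rounds of
sizes $q_1,q_2,\ldots$ in different pieces combine into a round of size $\sum_iq_i$. There are at
least $(n-2p)/R-2$ full $p$-pieces. Thus, with $Y=n-2R$, each pair $w_{p,r-1}\le w_{p,r}$ is a
round of size at least $\theta(Y-2p)$.

Let $\psi(q)=q\log(q/e)$ for $q\ge e$ and $\psi(q)=0$ for $q<e$. This function is non-decreasing,
and $\log q!\ge\psi(q)$ for integers $q\ge0$. Therefore
\begin{align} \label{eqn:count}
\log M_n&\ge T\sum_p\psi\big(\theta(Y-2p)\big)\ge\frac T{2E}\int_0^Y\theta y\log\frac{\theta y}e\,dy\\
\nonumber&=\frac{T\theta}{2E}\cdot\frac{Y^2}2\Big(\log(\theta Y)-\frac32\Big).
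\end{align}
By \eqref{eqn:theta}, the factor in front of the last bracket is $N(1+O(k^{-2}))$. Since
$\log n=O(k)$, we conclude that
$$\log M_n\ge N\Big(\log\frac{n\log_2n}{15}-\frac32-o(1)\Big).$$
As $15e^{3/2}<68$, the theorem follows. \qed

\subsection{Other Coxeter groups: proof of Theorem \ref{thm:coxeter}}

A dihedral group has $2^{N_W-1}$ maximal chains, and any finite list of groups can be absorbed into
the constants. By the classification and Theorem \ref{thm:main}, it remains to treat $B_n$ and $D_n$
for large $n$. They have $n^2$ and $n^2-n$ reflections, respectively.

We recall the following from \cite[Sections 8.1 and 8.2]{BB}. The group $B_n$ consists of the
permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$, and we view it inside $\Sym_{2n}$.
Its subgroup $D_n$ consists of those $w$ for which $\nega(w)=\#\{i>0:w(i)<0\}$ is even. The length
functions are $(\inv+\nega)/2$ in type $B$ and $(\inv-\nega)/2$ in type $D$, where inversions are
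counted in $\Sym_{2n}$. Multiplying by a reflection flips a pair $e$ together with its mirror image
$-e$, or, in type $B$ only, flips a single pair $e=-e$. The length increases exactly when $e$ is
rising.

Call a cover \emph{central} if the rectangle of $e$ contains the origin. A central cover increases
$\nega$. For a non-central cover, the rectangles of $e$ and $-e$ are disjoint and $\nega$ is
unchanged. By the length formulas, in both types the non-central covers are exactly the double flips
of empty rising pairs $\pm e$ whose rectangles miss the origin. A chain has at most $n$ central
covers.

\paragraph{\textbf{Upper bound}}
Let $h=\lceil\log_2n\rceil$ and identify $\{\pm1,\ldots,\pm n\}$ with the middle $2n$ elements of
$[2^{h+1}]$. For a non-central cover $u\lessdot v$, the frame of $e$ lies in one half of the square,
so it is disjoint from the frame of $-e$. Give this cover the weight $\omega_u(e)=\omega_u(-e)$.
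Since $v$ and $u^e$ agree on the frame of $e$, the reciprocal of the weight is $\omega_v(e')$. Each
such cover accounts for two pairs. Proposition \ref{prop:weights} and Lemma \ref{lem:schur} now show
that the matrix of non-central covers has norm at most $3n(h+1)$.

The matrix of central covers has row and column sums at most $N_W$, so its norm is at most $N_W$.
Summing over the sets of times at which the central covers occur gives
$$M(W)\le(N_W+1)^n\,N_W^n\,\big(3n(h+1)\big)^{N_W}=\big((3+o(1))\,n\log_2n\big)^{N_W}.$$

\paragraph{\textbf{Lower bound}}
Choose $k,L,R$ from $n$ as in Section \ref{sec:count}. Define $w_{p,r}\in\Sym_{2n}$ for multiples
$p$ of $E$ in $[0,n]$ as before, with two changes. Measure the cuts from the centre, and on the full
pieces to the left of the centre use the half-turn of $\sigma_r$. Then $w_{p,r}\in B_n$. Moreover,
$\nega(w_{p,r})=p$ is even because $E=mf$ is even, so $w_{p,r}\in D_n$.

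The half-turn of $\sigma\in\Sym_R$ has height function $H_\sigma(R-i,R-j)+i-j$. So part (2) of
Proposition \ref{prop:block} also holds for the half-turns. The proof of Lemma \ref{lem:reset}
therefore shows that $u=w_{p,T}$ lies below $v=w_{p+E,0}$ in $\Sym_{2n}$ whenever $p+E\le n$. The
Bruhat order of $B_n$ is induced from $\Sym_{2n}$ \cite[Corollary 8.1.9]{BB}, so $u\le v$ in $B_n$.

For type $D$ we use the following consequence of \cite[Theorem 8.2.8]{BB}. If $u,v\in D_n$ and
$u\le v$ in $\Sym_{2n}$, then $u\le v$ in $D_n$, provided that there are no $1\le a,b\le n$ such
that both graphs avoid $[-a,a]\times[-b,b]$ and
$$\#\{i<-a:u(i)>b\}=\#\{i<-a:v(i)>b\}.$$
For our $u$ and $v$ these two numbers are $n-\max(a,b,n-p)$ and $n-\max(a,b,n-p-E)$. They are equal
only if $\max(a,b)\ge n-p$. But $u$ permutes the non-empty set $\{1,\ldots,n-p\}$, so in that case
the rectangle contains $(1,u(1))$ or $(u^{-1}(1),1)$. Hence $u\le v$ in $D_n$ too.

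Thus \eqref{eqn:skeleton} is a chain in either group. A cover in a full piece to the right of the
centre, together with its mirror image, is a non-central cover. There are at least $(n-p)/R-1$ such
pieces. So $w_{p,r-1}$ and $w_{p,r}$ are joined by at least $q!$ saturated chains for some
$q\ge\theta(Y-p)$. The computation \eqref{eqn:count}, with $E$ in place of $2E$, gives
$$\log M(W)\ge n^2\Big(\log\frac{n\log_2n}{15}-\frac32-o(1)\Big).$$
This completes the proof. \qed

\subsection{Statistical properties of a random chain: proof of Corollary \ref{cor:scales}}

By Proposition \ref{prop:onescale}, the number of maximal chains with a prescribed sequence of
scales $t_1,\ldots,t_N$ is at most $\|U_{t_1}\cdots U_{t_N}\|\le(60n)^N$. There are at most
$(N+1)^{2h}$ possible vectors $(\pi_t)$, and a vector of entropy $S$ comes from at most $e^{NS}$
sequences. Dividing by the lower bound of Theorem \ref{thm:main}, we see that (1) fails with
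probability at most
$$(N+1)^{2h}\Big(\frac{4200\,e^{-10}\,h}{\log_2n}\Big)^N.$$

The covers of width one form a matrix with row and column sums less than $n$, so its norm is at most
$n$. The remaining covers form a matrix of norm at most $3nh$. Hence at most
$2^N(3nh)^Nh^{-8N/\log h}$ maximal chains violate (2), and (2) fails with probability at most
$$\Big(\frac{420\,e^{-8}\,h}{\log_2n}\Big)^N.$$
Since $4200e^{-10}$ and $420e^{-8}$ are both less than $1/5$, the two failure probabilities add up
to less than $e^{-N}$ for large $n$. \qed

\begin{rem}
We expect that $M_n^{1/N}/(n\log n)$ converges, and that the scales of a random maximal chain,
divided by $\log_2n$, become uniformly distributed on $[-1,1]$. Neither statement is proved here.
The product construction behind \eqref{eqn:superadd} does not settle the first one, since it spans
only a small fraction of the ranks of $\Sym_{rs}$ when $r$ and $s$ are large.
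\end{rem}

\end{document}
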